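\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{corollaryB*}{Corollary B}
\newtheorem*{theoremC*}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mumu}{\boldsymbol{\mu}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbf{F}}
\def\HH{\mathbb{H}}
\def\NN{\mathbb{N}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\PSp{\mathrm{PSp}}
\def\PO{\mathrm{P}\Omega}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On $G$-birational rigidity of projective spaces of large dimension}
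\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{We work over the field $\mathbb{C}$.}

\begin{document}

\begin{abstract}
Let $G\subset\mathrm{PGL}_{n+1}(\mathbb{C})$ be a finite subgroup such that $\mathbb{P}^n$ is $G$-birationally rigid. Cheltsov, Mangolte and Shramov showed that $G$ is primitive if $n\geqslant 3$. For $n\geqslant 9$, we prove that either $n+1$ is prime and $G$ lies between the Heisenberg group and its normalizer, or $n\leqslant 249$ and $G$ is almost simple. In particular, no such group exists if $n\geqslant 250$ and $n+1$ is composite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:intro}

\subsection{Birational rigidity}
The equivariant Minimal Model Program transforms a rationally connected variety with an action of a finite group $G$ into a $G$-Mori fiber space. Usually it has many possible outputs. The following notions describe the situations where it has few.

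\begin{definition}[{cf. \cite[Definition~3.1.1]{CSbook}}]
Let $G\subset\PGL_{n+1}(\CC)$ be a finite subgroup. The space $\PP^n$ is \emph{$G$-birationally rigid} if every $G$-Mori fiber space that is $G$-birational to $\PP^n$ is $G$-isomorphic to $\PP^n$. It is \emph{$G$-solid} if it is not $G$-birational to a $G$-Mori fiber space over a base of positive dimension.
\end{definition}

Rigidity implies solidity. The groups that make $\PP^2$ and $\PP^3$ rigid were found in \cite{Sakovics} and~\cite{CS3}. Cheltsov, Mangolte and Shramov asked for a description of such groups in every dimension \cite[Question~1.3]{CMS}, and obtained a general restriction. Recall that $G$ is \emph{primitive} if it does not permute the summands of any non-trivial direct sum decomposition of $\CC^{n+1}$.

\begin{theorem}[{\cite[Theorem~A]{CMS}}]
\label{theorem:CMS}
If $n\ge 3$ and $\PP^n$ is $G$-birationally rigid, then $G$ is primitive.
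\end{theorem}

Hence, for each fixed $n\ge 3$, there are finitely many such groups up to conjugation. The same paper gives examples for $n=4,5,7$, and shortens the lists of candidates for $n=4,5,6$. Our goal is to determine the possible structure of $G$ for all $n$ at once.

For a prime $p$, let $\HH_{p,m}\simeq\mumu_p^{2m}$ be the subgroup of $\PGL_{p^m}(\CC)$ that acts on the coordinates $x_u$, where $u\in\FF_p^m$, by the shifts $x_u\mapsto x_{u+v}$ and by the characters $x_u\mapsto e^{2\pi\sqrt{-1}(u\cdot v)/p}x_u$. Let $\NN_{p,m}$ be its normalizer. We say that $G$ is \emph{of Heisenberg type} if $\HH_{p,m}\subset G\subset\NN_{p,m}$ up to conjugation.

\begin{theoremA*}
Let $n\ge 4$, and let $G\subset\PGL_{n+1}(\CC)$ be a finite subgroup such that $\PP^n$ is $G$-birationally rigid. Then one of the following holds:
\begin{enumerate}
\item $G$ is of Heisenberg type, and $n+1$ is prime;
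\item $G$ is of Heisenberg type, and $n\in\{7,8\}$;
\item $G$ is almost simple, its socle acts irreducibly, and $n\le 249$.
\end{enumerate}
\end{theoremA*}

The irreducible projective representations of simple groups of dimension at most $250$ are listed by Hiss and Malle \cite{HM}. So the groups in case (3) belong to an explicit finite list. Theorem~A makes the finiteness result of \cite{CMS} uniform in $n$, apart from one family.

\begin{corollaryB*}
Consider the pairs $(n,G)$ such that $n\ge 3$ and $\PP^n$ is $G$-birationally rigid. Up to conjugation, all but finitely many of them satisfy condition $(1)$ of Theorem~A. If $n\ge 250$ and $n+1$ is composite, then $\PP^n$ is not $G$-birationally rigid for any finite group $G$.
\end{corollaryB*}

In all dimensions but one, we disprove rigidity by constructing a fibration.

\begin{theoremC*}
Let $n\ge 4$, and let $G\subset\PGL_{n+1}(\CC)$ be a finite primitive subgroup such that $\PP^n$ is $G$-solid. Then either one of the conditions $(1)$, $(2)$, $(3)$ of Theorem~A holds, or $G$ is of Heisenberg type and $n=15$.
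\end{theoremC*}

Most of our fibrations come from pencils of invariant hypersurfaces of degree at most $n$, as in \cite[Lemma~2.4]{CMS}. The existence of semi-invariants of small degree was studied by Thompson~\cite{Thompson}, who used reduction modulo a prime not dividing $|G|$. Tiep~\cite{Tiep} used the classification of finite simple groups and character estimates to find a semi-invariant of degree at most $C(n+1)$ for a large constant $C$. We use both ideas, as well as the classification. However, the general bounds for character ratios are too weak in dimensions near $250$. Our main tool there is Proposition~\ref{proposition:reduction}, which produces invariants from reduction modulo a prime that may divide $|G|$. We apply it to groups of Lie type in their defining characteristic, and it requires no character values.

\begin{remark}
Theorem~A is not a complete answer to \cite[Question~1.3]{CMS}. First, we do not decide whether case (1) occurs for infinitely many primes. In this case the degree of every semi-invariant is divisible by $n+1$, so our constructions do not apply. Second, the bound $249$ is unlikely to be optimal. It cannot be lowered below $7$ by \cite[Theorem~E]{CMS}. Invariant hypersurfaces alone cannot lower it below $11$, since the sporadic Suzuki group acts on $\PP^{11}$ with no semi-invariants of degree less than $12$, see \cite{CSsporadic}.
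\end{remark}

\medskip
\noindent
\textbf{Plan of the paper.}
In Section~\ref{section:preliminaries}, we collect obstructions to solidity and divide primitive groups into three classes. In Sections~\ref{section:tensor} and~\ref{section:Heisenberg}, we treat the first two classes in every dimension. In Section~\ref{section:invariants}, we give three constructions of invariants of small degree. In Section~\ref{section:simple}, we apply them to almost simple groups and prove Theorems~A and~C.

\medskip
\noindent
\textbf{Notation.}
We set $N=n+1$ and $V=\CC^N$, so that $\PP^n=\PP(V)$. A \emph{lift} of $G$ is a finite subgroup of $\GL(V)$ that maps onto $G$. A \emph{semi-invariant} is a non-zero form whose divisor is $G$-invariant. The symbols $\mumu_m$, $\mathfrak{A}_m$, $\mathfrak{S}_m$ stand for cyclic, alternating and symmetric groups. Orders, Schur multipliers and outer automorphism groups of simple groups are taken from \cite{Atlas}.

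\section{Preliminaries}
\label{section:preliminaries}

In this section, $G$ is a finite subgroup of $\PGL(V)$.

\begin{lemma}[{cf. \cite[Lemmas~2.4 and~2.7]{CMS}}]
\label{lemma:fibration}
The space $\PP^n$ is not $G$-solid in each of the following cases:
\begin{enumerate}
\item there is a non-constant $G$-equivariant rational map from $\PP^n$ such that the components of its general fiber are uniruled;
\item $G$ normalizes a non-trivial connected algebraic subgroup of $\PGL(V)$ that has no dense orbit in $\PP^n$;
\item $|\mathcal{O}_{\PP^n}(k)|$ has a $G$-invariant linear subsystem of dimension $r\ge 1$, where $k\ge 2$ and $rk\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), resolve the map equivariantly, take the Stein factorization, and run the $G$-equivariant Minimal Model Program over the base. By \cite{BCHM}, it ends with a $G$-Mori fiber space over this base. In case (2), apply (1) to the rational quotient by the subgroup, whose orbits are unirational.

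In case (3), let $s\le r$ be the dimension of the image of the corresponding map, and let $x$ be a general point. Near $x$, the fiber through $x$ is the intersection of $s$ members of the linear system. This intersection is a specialization of Fano complete intersections passing through $x$, because $sk\le n$. So it contains a rational curve through $x$, and (1) applies.
\end{proof}

In particular, $\PP^n$ is not $G$-solid if $G$ has two non-proportional semi-invariants of the same degree $k$ with $2\le k\le n$. The proof of the next lemma follows the lower bound for the size of a spherical design in \cite{DGS}.

\begin{lemma}
\label{lemma:real}
Set $e=\lfloor n/2\rfloor$. If $G\subset\PGL_N(\RR)$ and $|G|<3^e$, then $\PP^n$ is not $G$-solid.
\end{lemma}

\begin{proof}
Choose a real lift of $G$ and a positive definite invariant quadratic form $f$. The space of real forms of degree $e$ has dimension $\binom{n+e}{e}\ge 3^e$. So it contains a form $h\ne 0$ that vanishes on the orbit of a real point $x$. The sum of the translates of $h^2$ is a non-zero invariant that vanishes at $x$. Hence it is not proportional to $f^e$.
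\end{proof}

We also need a standard consequence of Clifford theory.

\begin{lemma}
\label{lemma:structure}
If $G$ is primitive, then one of the following holds:
\begin{itemize}
\item[(a)] $G$ preserves a decomposition $V=V_1\otimes\ldots\otimes V_m$, possibly permuting the factors, where $m\ge 2$, $\dim V_i\ge 2$, and all factors have the same dimension if $m\ge 3$;
\item[(b)] $G$ is of Heisenberg type;
\item[(c)] $G$ is almost simple, and its socle acts irreducibly.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be a minimal normal subgroup of $G$. By primitivity, $V$ is a multiple of one irreducible representation of the preimage of $R$. If the multiplicity exceeds $1$, we get (a) with $m=2$. So assume that $R$ is irreducible.

If $R$ is elementary abelian, then its commutator pairing is non-degenerate, and we get (b). Otherwise $R\simeq S^m$ for a non-abelian simple group $S$. For $m\ge 2$ this gives (a). For $m=1$, the centralizer of $R$ in $\PGL(V)$ is trivial, since $R$ is perfect and irreducible. This gives (c).
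\end{proof}

\section{Tensor products}
\label{section:tensor}

In this section, we deal with case (a) of Lemma~\ref{lemma:structure}. We start with a fact about groups of small degree.

\begin{lemma}
\label{lemma:small}
For $a=3,4,5,6$, every finite primitive subgroup of $\PGL_a(\CC)$ has a semi-invariant of degree $6,12,10,12$, respectively.
\end{lemma}

\begin{proof}
We number reflection groups as in \cite{ST}. For $a=3$, the group is contained in the image of one of the reflection groups $24$, $25$, $27$, see \cite{Blichfeldt}. Each of them has an invariant of degree $6$.

For $a=4$, the list in \cite{Blichfeldt} shows that the group preserves a quadric, or lies in the image of one of the reflection groups $31$, $32$, or lies in $\mathfrak{A}_7$. Both reflection groups have invariants of degree $12$. For $2.\mathfrak{A}_7$, Molien's formula gives the number of invariants of degree $12$ as
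$$
\tfrac{1}{2520}\big(455+105\cdot 7+70\cdot 5+280\cdot 5-630+210\big)=1.
$$

For $a=5$, the list is recalled in \cite[\S5]{CMS}. The group preserves a quadric, or preserves the quintic Hessian of the Klein cubic, or is the image of the reflection group $33$, or lies in $\NN_{5,1}$. The reflection group $33$ has an invariant of degree $10$. For $\NN_{5,1}$, take the weight enumerator of a self-dual code in $\FF_5^{10}$ that contains $(1,\ldots,1)$, see Section~\ref{section:Heisenberg}.

For $a=6$, by \cite[Theorem~3.3 and its proof, Remark~3.4]{CS6}, there is a semi-invariant of degree $2$, $3$, $4$, $6$ or $12$, unless the group preserves a decomposition $\CC^2\otimes\CC^3$. In the latter case, pull back a sextic semi-invariant by the map $\PP^5\dashrightarrow\PP^2$ given by the $2\times 2$ minors.
\end{proof}

\begin{proposition}
\label{proposition:tensor}
Suppose that $n\ge 4$, and $G$ is a primitive group as in Lemma~\ref{lemma:structure}(a). Then $\PP^n$ is not $G$-solid.
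\end{proposition}

\begin{proof}
Set $a=\dim V_1$. If $m=2$ and $a<\dim V_2$, we apply Lemma~\ref{lemma:fibration}(2) to $\PGL(V_1)$. If $m\ge 3$ and $(a,m)\ne(2,3)$, then $m(a^2-1)<a^m-1$, and we apply it to $\prod\PGL(V_i)$. If $(a,m)=(2,3)$, then a general point of $\PP^7$ lies on a unique secant line of the Segre threefold, so Lemma~\ref{lemma:fibration}(1) applies, cf.~\cite[\S8]{CMS}.

Thus, we may assume that $V$ is the space of $a\times a$ matrices, where $a\ge 3$. Then $G$ is contained in $G_1\times G_2$, or in the extension of $G_1\times G_1$ by the transposition, for some finite subgroups $G_i\subset\mathrm{PU}(a)$. In the second case we set $G_2=G_1$. The groups $G_i$ are primitive, since a system of imprimitivity for one of them would induce one for $G$. The determinant is a semi-invariant of $G$. So it is enough to find a semi-invariant of degree $ja$, with $j<a$, that is not proportional to $\det^j$.

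Suppose that $a\le 6$. Let $f_i$ be semi-invariants of $G_i$ of the degree $k$ given by Lemma~\ref{lemma:small}, with $f_1=f_2$ if $G_1=G_2$. Then $a$ divides $k$, one has $k<a^2$, and
$$
f_1\otimes f_2\in\mathrm{Sym}^kV_1^*\otimes\mathrm{Sym}^kV_2^*\subset\mathrm{Sym}^kV^*
$$
is a semi-invariant of $G$. Unlike $\det$, it does not vanish on all matrices of rank $1$.

Suppose that $a\ge 7$. By Collins' theorem \cite{Collins}, one has $|G_i|\le(a+1)!$, except that for $a=7,8,9,12$ the bounds are
$$
1451520,\quad 348364800,\quad 4199040,\quad 448345497600.
$$
For $a\ne 8$, set $\lambda=(a-1,a-2,\ldots,0)$. The irreducible representation of $\GL_a(\CC)$ with highest weight $\lambda$ has dimension $2^{a(a-1)/2}$. For $a=8$, set $\lambda=(7,7,5,4,3,2,0,0)$, so that the dimension exceeds $2^{29}$ by Weyl's formula. In all cases the dimension exceeds $|G_i|$.

The $G$-orbit of the identity matrix in $\PP(V)$ has at most $|G_1||G_2|$ points. Hence some non-zero linear combination $\varphi$ of the matrix coefficients of our representation vanishes on this orbit. Since $\lambda_1\le a-1$, the dual representation tensored by $\det^{a-1}$ is polynomial. So there is a form $F$ of degree $a(a-1)$ such that $F/\det^{a-1}=|\varphi|^2$ on unitary matrices. The sum of the $G$-translates of this rational function is $G$-invariant and non-zero, and it vanishes at the identity matrix. Multiplying it by $\det^{a-1}$, we get the required semi-invariant.
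\end{proof}

\section{Groups of Heisenberg type}
\label{section:Heisenberg}

In this section, we assume that $N=p^m$ and $\HH_{p,m}\subset G\subset\NN_{p,m}$. Let $C\subset\FF_p^k$ be a self-dual code that contains $\mathbf{1}=(1,\ldots,1)$ and is doubly even if $p=2$. Then its weight enumerator
$$
W_C=\sum_{c_1,\ldots,c_m\in C}\ \prod_{j=1}^k x_{(c_{1j},\ldots,c_{mj})}
$$
is a semi-invariant of $\NN_{p,m}$ of degree $k$, see \cite{NRS}. The coefficient of $x_0^k$ in $W_C$ equals $1$. Moreover, $W_C$ determines the number of words of $C$ in every $\mathfrak{S}_k$-orbit in $\FF_p^k$.

\begin{proposition}
\label{proposition:Heisenberg}
If $m\ge 2$ and $N\notin\{4,8,9,16\}$, then $\PP^n$ is not $G$-solid.
\end{proposition}

\begin{proof}
It is enough to find two codes of the same length $k\le n$ with different enumerators. For $p=2$, take the extended Golay code and the sum of three extended Hamming codes, so that $k=24$.

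Let $p$ be odd, and set $k=4p\le n$. Our codes correspond to the maximal isotropic subspaces of the split quadratic space $\mathbf{1}^\perp/\langle\mathbf{1}\rangle$ of dimension $4p-2$. Therefore, an isotropic vector $v\in\mathbf{1}^\perp\setminus\langle\mathbf{1}\rangle$ lies in a proportion $1/(p^{2p-2}+1)$ of all these codes. If their enumerators were all equal, then the length of the $\mathfrak{S}_k$-orbit of $v$ would be divisible by $p^{2p-2}+1$.

For $p=3$, this fails for $v=(1,1,1,0,\ldots,0)$, since $82$ does not divide $220$. For $p\ge 5$, the Chevalley--Warning theorem gives such a vector $v$ with at most four non-zero coordinates. Its orbit has length at most $(4p)^4<p^{2p-2}$.
\end{proof}

The case $N=16$ needs a different argument.

\begin{proposition}
\label{proposition:16}
If $N=16$, then $\PP^{15}$ is not $G$-birationally rigid.
\end{proposition}

\begin{proof}
Write $V=(\CC^2)^{\otimes 4}$, with basis $e_u$ for $u\in\FF_2^4$. The group $\NN_{2,4}$ has a lift with entries in $\mathbb{Z}[i,\frac12]$, where $i=\sqrt{-1}$. It is generated by the permutations of the basis coming from $\GL_4(\FF_2)$, and by the matrices
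$$
\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad \frac{1+i}{2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
$$
acting on each factor. Choose one vector $v$ of the orbit of $e_0$ on each line meeting this orbit. It is unique up to a power of $i$. Hence $f_k(x)=\sum_v\langle x,v\rangle^k$ is an invariant if $k$ is divisible by $4$.

The vectors $v$ are the stabilizer states, see \cite{DM}. Those not orthogonal to $e_0$ are supported on linear subspaces of $\FF_2^4$. A subspace of dimension $j$ supports $2^{j(j+3)/2}$ of them, and these satisfy $\langle e_0,v\rangle^4=(-4)^{-j}$. Thus
$$
f_k(e_0)=1+60y+1120y^2+7680y^3+16384y^4,\qquad y=(-4)^{-k/4}.
$$
This gives $f_8(e_0)=\frac{45}{4}$ and $f_{12}(e_0)=\frac{315}{1024}$. Let $F_8$ and $F_{12}$ be the divisors of these forms.

The matrices acting on the first factor preserve a projective line through $e_0$. They act on it as the octahedral group, and $e_0$ lies in the orbit of length $6$. So every $\NN_{2,4}$-invariant hypersurface that avoids $e_0$ has degree $8$, $12$, or at least $16$. It follows that $F_8$ and $F_{12}$ are reduced and have no common components.

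Suppose that $\PP^{15}$ is $G$-birationally rigid. Then $G$ is primitive by Theorem~\ref{theorem:CMS}. Semi-invariants of $G$ have even degree, because $-1$ is a commutator in any lift of $\HH_{2,4}$. If one of them had degree $2$, $4$ or $6$, then its power and $f_{12}$ would span an invariant pencil, contrary to Lemma~\ref{lemma:fibration}. Hence all $G$-invariant hypersurfaces have degree at least $8$.

Let $\mathcal{M}$ be the mobile linear system spanned by $F_{12}$ and $F_8+|\mathcal{O}(4)|$. The pair $(\PP^{15},\frac43\mathcal{M})$ has trivial log canonical class, and it is not canonical along $F_8\cap F_{12}$. Therefore, on an equivariant resolution $Y$ of $\mathcal{M}$, the class $K_Y+\frac43\mathcal{M}_Y$ is not pseudo-effective. The equivariant Minimal Model Program for this class ends with a $G$-Mori fiber space $X'$ on which $-(K_{X'}+\frac43\mathcal{M}')$ is relatively ample. By rigidity, $X'$ is $G$-isomorphic to $\PP^{15}$. So the degree $d$ of $\mathcal{M}'$ is less than $12$. Also $d\ge 8$, since $\mathcal{M}'$ has a $G$-invariant member.

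Let the induced map $\psi\colon X'\dashrightarrow\PP^{15}$ be given by forms of degree $\delta$ without common factors. The subsystem of $\mathcal{M}'$ that corresponds to $F_8+|\mathcal{O}(4)|$ has a $G$-invariant fixed part of degree $d-4\delta<8$. Hence $d=4\delta$, so that $\delta=2$. But a lift of $\HH_{2,4}$ acts on the quadratic forms on $X'$ by commuting operators. Thus $\psi\HH_{2,4}\psi^{-1}$ is a non-trivial normal subgroup of $G$ that has an abelian lift. This contradicts primitivity.
\end{proof}

\section{Invariants of small degree}
\label{section:invariants}

In this section, we give three ways to construct invariants. In the first two, $L\subset\GL(V)$ is a finite irreducible quasi-simple group, and $S=L/Z(L)$.

\begin{proposition}
\label{proposition:reduction}
Let $\ell$ be a prime, and let $Q$ be a power of $\ell$ such that $\FF_Q$ is a splitting field for $L$. Suppose that $S$ has at most $u\ge 1$ elements of order $\ell$, and that for each of them $S$ is generated by at most $\alpha$ of its conjugates. Let $z_\ell$ be the $\ell$-part of $|Z(L)|$, and set
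$$
A=(Q-1)\big(\log_Q(2|S|)+1+z_\ell\big),\qquad B=2\alpha\log_Q(2u).
$$
If $A\le n$ and $B\le N$, then $L$ has two linearly independent invariants of the same degree $k\le A$.
\end{proposition}

\begin{proof}
Realize $V$ over a finite extension of $\QQ_\ell$. After enlarging this field, we can choose an $L$-invariant lattice whose reduction is semisimple, see \cite[\S I.18]{Feit}. This reduction is obtained by extension of scalars from an $\FF_QL$-module $V_0$.

We claim that $\dim V_0^L\le N/2$. Indeed, $S$ is generated by two subgroups of order prime to $\ell$. For odd $\ell$, this holds because $S$ is generated by a Sylow $2$-subgroup and an involution \cite{Guralnick}. For $\ell=2$, recall that $S$ is generated by an involution $\tau$ and an element $x$ of odd prime order \cite{King}, and hence by $x$ and $\tau x\tau$. These two subgroups lift to subgroups $L_1$ and $L_2$ of order prime to $\ell$ that generate $L$. The claim follows, since $V^{L_1}\cap V^{L_2}=0$ and $\dim V^{L_i}=\dim V_0^{L_i}\ge\dim V_0^L$.

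An element of order $\ell$ in $S$ lifts to an element of $L$ that is unipotent on $V_0$. At most $\alpha$ conjugates of this lift generate $L$, so its fixed subspace has codimension at least $N/(2\alpha)$. Since $B\le N$, all these fixed subspaces together cover at most half of $V_0$. Thus, at least $Q^{N-1}/2$ points of $\PP(V_0)(\FF_Q)$ have stabilizers in $S$ of order prime to $\ell$. This number exceeds $|S|$, because $A\le n$. So we can choose two such points $[v_1]$ and $[v_2]$ in different orbits. Let $\Sigma$ be the union of these two orbits.

Set $a=\lceil\log_Q(2|S|)\rceil$. Let $j$ be the multiple of $z_\ell$ such that $a<j\le a+z_\ell$, and set $k=(Q-1)j\le A$. The part of $Z(L)$ of order prime to $\ell$ embeds into $\FF_Q^*$, so $|Z(L)|$ divides $k$.

Fix $i\in\{1,2\}$. A random linear form over $\FF_Q$ that vanishes at $v_i$ vanishes at any other given point of $\Sigma$ with probability $1/Q$. Since $|\Sigma|-1<Q^a$, there are linear forms $y_1,\ldots,y_a$ whose only common zero in $\Sigma$ is $[v_i]$. Choose a linear form $y_0$ with $y_0(v_i)=1$. Then the form
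$$
y_0^{k-(Q-1)a}\prod_{s=1}^a\big(y_0^{Q-1}-y_s^{Q-1}\big)
$$
equals $1$ at $v_i$ and vanishes on $\Sigma\setminus\{[v_i]\}$. Lift it to a form $F_i$ of degree $k$ on the lattice, and set $I_i=\sum_{g\in S}F_i\circ g$. This is a well-defined invariant of $L$.

Since $Q-1$ divides $k$, the value of the reduction of $I_i$ at $v_i$ is the order of the stabilizer of $[v_i]$, which is non-zero in $\FF_Q$. Its value at $v_{3-i}$ is zero. Hence $I_1$ and $I_2$ are linearly independent.
\end{proof}

The second construction is a variant of Thompson's argument \cite{Thompson}.

\begin{lemma}
\label{lemma:Hermitian}
Let $\ell$ be a prime not dividing $|L|$ such that $\mathrm{tr}(g^\ell)=\overline{\mathrm{tr}(g)}$ for all $g\in L$. Then $L$ has an invariant of degree $\ell+1$ that defines a smooth hypersurface.
\end{lemma}

\begin{proof}
The Frobenius twist of the reduction of $V$ modulo $\ell$ is isomorphic to its dual. So this reduction has an invariant $\sum a_{ij}x_ix_j^\ell$ with $\det(a_{ij})\ne 0$, which defines a smooth hypersurface. Lift this form to characteristic zero, and average it over $L$.
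\end{proof}

The third construction is an estimate in Molien's formula, in the spirit of \cite{Tiep}.

\begin{lemma}
\label{lemma:characters}
Let $\Gamma\subset\PGL(V)$ be a finite group, and let $\widehat{\Gamma}$ be a lift that contains exactly $z$ scalars. Let $k$ be a multiple of $z$ with $N/2\le k\le n$. Suppose that $|\mathrm{tr}(g)|\le 3N/5$ for all non-scalar $g\in\widehat{\Gamma}$, and
\begin{equation}
\label{eq:order}
8N|\Gamma|\le(1+2k/N)^{N/5}.
\end{equation}
Then $\widehat{\Gamma}$ has two linearly independent invariants of degree $k$.
\end{lemma}

\begin{proof}
Let $h(g)$ be the coefficient of $s^k$ in $\det(1-sg)^{-1}$, so that $h(1)=\binom{N+k-1}{k}$. Set $t=k/(N+k)$. Let $g$ be a non-scalar element with eigenvalues $\lambda_j$, and let $|s|=t$. The numbers $c_j=\mathrm{Re}(s\lambda_j)/t$ lie in $[-1,1]$, and their sum is at most $3N/5$. The function $c\mapsto-\frac12\ln(1+t^2-2tc)$ is convex and increasing. Bounding it by its chord, we get
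$$
|\det(1-sg)|^{-1}\le(1-t)^{-4N/5}(1+t)^{-N/5}=(1-t)^{-N}(1+2k/N)^{-N/5}.
$$
Moreover, $t^{-k}(1-t)^{-N}\le(N+k+1)\binom{N+k}{k}\le 4Nh(1)$. Now Cauchy's inequality and \eqref{eq:order} give $|h(g)|\le h(1)/(2|\Gamma|)$. Therefore, the space of invariants of degree $k$ has dimension at least $h(1)/(2|\Gamma|)$. This number exceeds $1$, because $h(1)\ge 2^k>3^{N/5}\ge 2|\Gamma|$.
\end{proof}

\section{Almost simple groups}
\label{section:simple}

In this section, we prove the following result and deduce Theorems~A and~C from it.

\begin{proposition}
\label{proposition:simple}
Suppose that $N\ge 251$, and $G\subset\PGL(V)$ is a finite almost simple group whose socle $S$ is irreducible. Then $\PP^n$ is not $G$-solid.
\end{proposition}

Fix $G$ and $S$ as in the proposition. Let $L$ be the quasi-simple lift of $S$, and let $\chi$ be the character of $V$. Note that $|Z(L)|$ divides $N$. If $V$ is a real representation of $L$, then $G\subset\PGL_N(\RR)$ by the Skolem--Noether theorem, so that Lemma~\ref{lemma:real} is available.

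Let $b$ be the largest dimension of an irreducible projective representation of $G/S$, and set $r=\max\{1,b-1\}$. Then $b\le\sqrt{|\mathrm{Out}(S)|}$. Also, $r=1$ if $G/S$ has a cyclic subgroup of index at most $2$.

\begin{lemma}
\label{lemma:descent}
If $L$ has two linearly independent invariants of degree $k$, and $rk\le n$, then $\PP^n$ is not $G$-solid.
\end{lemma}

\begin{proof}
The invariants of degree $k$ form a projective representation of $G/S$. It has a subrepresentation of dimension between $2$ and $r+1$. So Lemma~\ref{lemma:fibration}(3) applies.
\end{proof}

We first consider the representations whose characters are known explicitly. Recall that the Weil representations for $\PSL_m(q)$ and $\PSU_m(q)$ with $m\ge 3$, and for $\PSp_{2m}(q)$ with $m\ge 2$ and $q$ odd, have dimensions that differ by at most $1$ from
$$
\frac{q^m-1}{q-1},\qquad \frac{q^m-(-1)^m}{q+1},\qquad \frac{q^m}{2},
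$$
respectively. Their characters are expressed through the dimensions of eigenspaces in the natural module, see \cite{Gerardin,TZ}. For non-central $g\in L$, these formulas give $|\chi(g)|\le N/q+2$ in the first two cases, and $|\chi(g)|\le N/\sqrt{q}+1$ in the third case.

\begin{lemma}
\label{lemma:explicit}
Proposition~\ref{proposition:simple} holds in the following cases:
\begin{enumerate}
\item $S$ is a sporadic group, the Tits group, $\PSL_2(q)$, or ${}^2B_2(q)$;
\item $S=\mathfrak{A}_m$, and $V$ is a basic spin representation;
\item $V$ is a Weil representation, and either $S=\PSp_{2m}(q)$ or $q\le 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all these cases $r=1$ and $|Z(L)|\le 12$. Moreover, $|\chi(g)|\le 3N/5$ for all non-central $g\in L$. For the sporadic groups and the Tits group, see \cite{Atlas}. For $\PSL_2(q)$ and ${}^2B_2(q)$, the orders of centralizers give $|\chi(g)|\le\sqrt{2q}$ and $|\chi(g)|\le q$, while $N\ge(q-1)/2$ and $N\ge(q-1)\sqrt{q/2}$, respectively. In case (2), one has $N=2^{\lfloor m/2\rfloor-1}$, and Schur's formula for the basic spin character gives $|\chi(g)|\le N/2$. In case (3), use the bounds above.

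Set $k=N-|Z(L)|\ge 0.9N$. Since $N\ge 251$, inequality \eqref{eq:order} holds for $\Gamma=S$ as soon as $\ln|S|\le N/6$. In this case we are done by Lemmas~\ref{lemma:characters} and~\ref{lemma:descent}.

The inequality $\ln|S|\le N/6$ holds in cases (1) and (2). The closest cases are $Co_1$ with $N=276$, and $\mathfrak{A}_{19}$ with $N=256$. In case (3), it fails only for
$$
\PSL_8(2),\quad \PSU_{10}(2),\quad \PSp_{12}(3),\quad \PSp_8(5).
$$
The Weil characters of these four groups take values in the field of $15$th roots of unity. The primes $29$ and $59$ are congruent to $-1$ modulo $15$, and do not divide the orders of these groups. So Lemma~\ref{lemma:Hermitian} gives irreducible invariants $f_{30}$ and $f_{60}$ of degrees $30$ and $60$. It remains to apply Lemma~\ref{lemma:descent} to $f_{30}^2$ and $f_{60}$.
\end{proof}

From now on, we write $q=p^f$ for a prime $p$.

\begin{lemma}
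\label{lemma:linear-unitary}
Proposition~\ref{proposition:simple} holds if $S$ is $\PSL_m(q)$ or $\PSU_m(q)$ with $m\ge 3$ and $q\ge 4$, and either $m=3$ or $V$ is a Weil representation.
\end{lemma}

\begin{proof}
Note that $S\ne\PSL_3(4)$, since $|S|\ge N^2$. For non-central $g\in L$, one has $|\chi(g)|\le N/3$. For Weil representations this follows from the bounds above. For $m=3$, the tables in \cite{SF} give $|\chi(g)|\le 3(q+1)$ and $N\ge q^2-q$.

Let $z$ be the order of the class of $V$ in $H^2(G,\CC^*)$. Then $G$ has a lift $\widehat{G}$ that contains exactly $z$ scalars. The number $z$ divides $N$, and $z\le|Z(L)||G/S|\le 2m^2f<N$. Hence $k=N-z\ge N/2$.

For non-scalar $g\in\widehat{G}$, Schur's lemma gives
$$
\frac{|\mathrm{tr}(g)|^2}{N^2}=\frac{1}{|L|}\sum_{x\in L}\frac{\chi(xgx^{-1}g^{-1})}{N}\le\frac{1}{25}+\frac{24}{25}\cdot\frac13=\frac{9}{25}.
$$
Here we use that the commutator is scalar only if the image of $x$ lies in the centralizer of $g$ in $S$, and that proper subgroups of $S$ have index at least $25$.

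Finally, $|G|\le 2fq^{m^2-1}$, which gives $8N|G|\le 2^{N/5}$. The closest cases are $m=3$ with $q=16$, the group $\PSU_4(7)$ with $N=300$, and the group $\PSL_5(4)$ with $N=340$. So Lemma~\ref{lemma:characters} applies to $\Gamma=G$.
\end{proof}

In the remaining cases, we use Proposition~\ref{proposition:reduction}. By Lemma~\ref{lemma:descent}, it is enough to check that
\begin{equation}
\label{eq:check}
rA\le N-1\quad\text{and}\quad B\le N.
\end{equation}

\begin{lemma}
\label{lemma:alternating}
Proposition~\ref{proposition:simple} holds if $S=\mathfrak{A}_m$.
\end{lemma}

\begin{proof}
Since $N\ge 251$, we have $m\ge 9$ and $r=1$. Take $\ell=2$ and $Q=4$. By \cite[Lemma~6.1]{GS}, we can take $\alpha=m/2$. The number $u_m$ of solutions of $x^2=1$ in $\mathfrak{S}_m$ satisfies $u_m=u_{m-1}+(m-1)u_{m-2}$. This gives $u_{17}<2^{28}$, $u_{19}<2^{33}$, and $2u_m\le m^{m/2}$ for $m\ge 6$. Therefore $A\le 3(\log_4(m!)+3)$, and
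$$
B\le 247\ \text{ for } m\le 17,\qquad B\le 323\ \text{ for } m\le 19,\qquad B\le\tfrac{m^2}{4}\log_2m\ \text{ for } m\ge 20.
$$
Thus \eqref{eq:check} holds if $m\le 17$, or if $m\ge 18$ and $N\ge m(m-1)(m-5)/12$.

Suppose that $m\ge 18$ and $N<m(m-1)(m-5)/12$. By \cite{Rasala,KT}, either $V$ is a basic spin representation, or $V$ is the restriction of a representation of $\mathfrak{S}_m$ of dimension $m-1$, $m(m-3)/2$, or $(m-1)(m-2)/2$. The basic spin case is covered by Lemma~\ref{lemma:explicit}. If $N=m-1$, we use the invariants $(\sum x_i^2)^2$ and $\sum x_i^4$. In the last two cases $V$ is real and $m!<3^{\lfloor n/2\rfloor}$, so Lemma~\ref{lemma:real} applies.
\end{proof}

\begin{lemma}
\label{lemma:Lie}
Proposition~\ref{proposition:simple} holds if $S$ is a group of Lie type.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:explicit} and~\ref{lemma:linear-unitary}, we may assume that $V$ is not a Weil representation, and that $S$ appears in the table below. In each row one has $|S|\le q^\delta$. By \cite[\S\S4,5]{GS}, the group $S$ is generated by $\alpha$ conjugates of any of its non-trivial elements. The last column is a lower bound for $N$ under our assumptions, see \cite{TZ,Lubeck}.
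$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|}
\hline
S&\delta&\alpha&N\ge\\
\hline
\PSL_m(q),\ \PSU_m(q),\ m\ge 4&m^2-1&\max\{m,6\}&q^{2m-4}/4\\
\PSp_{2m}(q),\ m\ge 2&2m^2+m&\max\{2m+1,6\}&(q^m-1)(q^m-q)/(2q+2)\\
\PO_m(q),\ \PO^{\pm}_m(q),\ m\ge 7&m(m-1)/2&m&q^{m-3}\\
{}^2G_2(q),\ q\ge 27&7&6&q(q-1)\\
G_2(q),\ q\ge 3&14&6&q(q^2-1)\\
{}^3D_4(q)&28&8&q^3(q^2-1)\\
{}^2F_4(q),\ q\ge 8&26&8&q^5\\
F_4(q)&52&8&q^6(q^2-1)\\
E_6(q),\ {}^2E_6(q)&78&10&q^9(q^2-1)\\
E_7(q)&133&11&q^{15}(q^2-1)\\
E_8(q)&248&12&q^{27}(q^2-1)\\
\hline
\end{array}
$$

Take $\ell=p$. Set $t=2$ for $\PSU_m(q)$, $\PO_m^-(q)$ and ${}^2E_6(q)$, set $t=3$ for ${}^3D_4(q)$, and set $t=1$ otherwise. The quotient of $L$ by the $p$-part of its center is a quotient of the simply connected group of the same type. So $\FF_{q^t}$ is a splitting field for $L$ by \cite{Steinberg}. We take $Q=q^t$, except that for $t\ne 3$ we take $Q=16$ if $q=2$, and $Q=9$ if $q=3$. One has $z_p=1$, unless $S$ has an exceptional Schur multiplier, in which case $q\le 4$ and $z_p\le p$. With $u=q^\delta$, we get
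$$
A\le(Q-1)\big(\log_Q(2q^\delta)+1+z_p\big),\qquad B=2\alpha\log_Q(2q^\delta).
$$

Now we compare these numbers with the maximum of $251$ and the last column, using the bound $r\le\max\{1,\lfloor\sqrt{|\mathrm{Out}(S)|}\rfloor-1\}$. The last column is exponential in $m$ and has degree greater than $t$ in $q$, so only small $m$ and $q$ need attention. We find that \eqref{eq:check} holds unless $S$ is $\PSp_{10}(2)$, ${}^3D_4(3)$, or $\PO_8^+(3)$. The closest of the other cases are as follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c||l|c|c|c|}
\hline
S&rA\le&B\le&N\ge&S&rA\le&B\le&N\ge\\
\hline
\PSL_7(2),\ \PSU_7(2)&214&172&251&\PSp_{12}(2)&327&514&651\\
\PSL_6(3),\ \PSU_6(3)&159&214&251&\PO_8^-(3)&131&230&251\\
\PSU_4(5)&234&93&251&\PO_{10}^\pm(2)&203&230&251\\
\PSU_4(7)&465&93&600&\PO_{12}^\pm(2)&282&402&512\\
\PSU_5(4)&642&147&1024&F_4(2)&244&212&251\\
\PSp_6(4)&71&301&378&{}^3D_4(4)&725&152&960\\
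\hline
\end{array}
$$

The group $\PSp_{10}(2)$ has fewer than $2^{32}$ involutions by \cite[Proposition~1.3]{LLS}. With $u=2^{32}$ we get $rA\le 240$ and $B\le 182$, so \eqref{eq:check} holds.

For ${}^3D_4(3)$ we have $rA\le 301$ and $B\le 153$. The only non-trivial character degree of this group below $1000$ is $219$, see \cite{Lubeck}. So \eqref{eq:check} holds again.

For $\PO_8^+(3)$ we have $rA\le 392$ and $B\le 230$, so we may assume that $N\le 392$. Then $N\in\{260,300\}$ and $V$ is real, see \cite{Atlas}. Hence Lemma~\ref{lemma:real} applies.
\end{proof}

By the classification of finite simple groups, Lemmas~\ref{lemma:explicit}, \ref{lemma:alternating} and~\ref{lemma:Lie} prove Proposition~\ref{proposition:simple}.

\begin{proof}[Proof of Theorem~C]
Apply Lemma~\ref{lemma:structure}. Case (a) is excluded by Proposition~\ref{proposition:tensor}. In case (b), Proposition~\ref{proposition:Heisenberg} shows that either $N$ is prime or $N\in\{8,9,16\}$. In case (c), Proposition~\ref{proposition:simple} gives $N\le 250$.
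\end{proof}

\begin{proof}[Proof of Theorem~A and Corollary~B]
Suppose that $\PP^n$ is $G$-birationally rigid. Then it is $G$-solid, and $G$ is primitive by Theorem~\ref{theorem:CMS}. So Theorem~A follows from Theorem~C and Proposition~\ref{proposition:16}. For each $n\le 249$, the group $\PGL_{n+1}(\CC)$ has finitely many conjugacy classes of finite primitive subgroups \cite{Blichfeldt}. This gives Corollary~B.
\end{proof}

\end{document}
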